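# Conjugate Gradients Accelerate on Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

The momentum methods most often run on manifolds are the conjugate gradient method and, for eigenvalue problems, LOPCG, the single-vector form of LOBPCG. Neither has been known to converge at an accelerated rate. We prove that both do, without restarts, when started near a nondegenerate minimizer. For the Fletcher–Reeves method on any complete Riemannian manifold, a Newton–Kantorovich condition gives the rate of linear conjugate gradients, with the condition number $\kappa$ enlarged by an explicit factor that tends to one. No curvature bound is needed, and to our knowledge the result is new even in $\mathbb R^n$. For LOPCG with any positive definite preconditioner, we obtain the rate $1-\Omega(1/\sqrt\kappa)$ in an explicit neighborhood, and the rate expected by Knyazev as the neighborhood shrinks. We also show that locality is necessary: on a $4\times4$ problem, LOPCG converges forever at the rate $1-O(1/\kappa)$ from an open set of initial vectors covered by the classical theory. All three results come from one conservation law.

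## 1 Introduction

Near a minimizer with condition number $\kappa$, gradient descent needs about $\kappa$ steps to gain a digit of accuracy. Momentum reduces this to about $\sqrt\kappa$ (Hestenes and Stiefel, 1952; Nesterov, 1983). Many problems in statistics and scientific computing are posed on Riemannian manifolds, and one would like the same gain there from a method that is practical to run.

Alimisis, Orvieto, Bécigneul and Lucchi (2021) pursued this goal by combining momentum with a search along a geodesic. Their bound for geodesically convex functions contains an unaccelerated term caused by curvature. Their method needs the smoothness constant and bounds on curvature and diameter, and their analysis assumes that the iterates stay in a given domain. They left the strongly convex case open. Their first experiment, the Rayleigh quotient on the sphere, suggests that the search makes momentum adapt to the problem.

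Later work obtained accelerated rates for other Nesterov-type schemes, again with the problem constants as input. The methods in common use are different. The Riemannian conjugate gradient method and LOPCG obtain their coefficients from gradients and low-dimensional searches, and have no parameters. Whether they accelerate is a question that goes back to Fletcher and Reeves (1964) for the former and to Knyazev (2001) for the latter. We address it here. Our contributions are:

1. **Conjugate gradients accelerate on every complete manifold.** Under a condition at the initial point, the Fletcher–Reeves method attains the optimal rate for quadratics, up to an explicit change in $\kappa$, at all iterations (Theorem 3). The bound involves neither curvature nor dimension, and we prove that the iterates stay in a ball.
2. **LOPCG accelerates.** It has the rate $1-\Omega(1/\sqrt\kappa)$ in an explicit neighborhood, and it approaches Knyazev's rate as the initial error tends to zero (Theorem 4). Without preconditioning, an initial eigenvalue error below a fixed fraction of the spectral gap suffices for acceleration.
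3. **LOPCG does not accelerate globally.** From other initial vectors it can remain within a constant factor of steepest descent forever (Theorem 5). Logarithmically many restarts remove this behavior (Corollary 6).

## 2 Related Work

**Riemannian acceleration.** Zhang and Sra (2018) proved local acceleration, and Ahn and Sra (2020) proved eventual acceleration. For methods on bounded domains, see Kim and Yang (2022), Martínez-Rubio and Pokutta (2023) and Zhou (2026). Negative curvature rules out curvature-free global acceleration (Hamilton and Moitra, 2021; Criscitiello and Boumal, 2022, 2023). These upper bounds concern algorithms designed for their analysis, and do not apply to the two methods studied here.

**Nonlinear conjugate gradients.** Classical local results compare the method with its quadratic model over a bounded number of steps (Daniel, 1967; Cohen, 1972). On manifolds, Smith (1994) obtained results of this type, while Ring and Wirth (2012) and Sato (2022) proved global convergence. The global worst case is no better than that of gradient descent (Nemirovski and Yudin, 1983; Das Gupta et al., 2024). Karimi and Vavasis (2024) obtain acceleration by falling back on Nesterov steps.

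The obstacle to a local theory is that the method does not forget its errors. Even on a quadratic, a wrong first direction changes the convergence for all later time (Crowder and Wolfe, 1972; Powell, 1976). The perturbation theory of Paige (1980) and Greenbaum (1989) exploits the orthogonality of consecutive vectors, as we do, but its bounds deteriorate with the number of steps.

**Eigensolvers.** Knyazev (2001) observed that LOPCG converges like preconditioned conjugate gradients on a linear system. The standard guarantee is the one inherited from preconditioned steepest descent (Knyazev and Neymeyr, 2003); see Ovtchinnikov (2008) for asymptotic refinements. Shao, Chen and Bai (2025) and Alimisis, Vary and Vandereycken (2024) designed other eigensolvers for which acceleration can be proved. We know of no $\sqrt\kappa$ bound for LOPCG itself.

## 3 Background

### 3.1 Preliminaries from differential geometry

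Let $\mathcal M$ be a complete Riemannian manifold with exponential map $\exp$ and norm $|\cdot|$. We write $\Gamma$ for parallel transport along a specified geodesic. For a $C^2$ function $f$, the covariant derivative of $\operatorname{grad}f$ along a curve is $\operatorname{Hess}f$ applied to the velocity.

The Hessian is *$\Lambda$-Lipschitz* on a set if, along every geodesic segment of length $l$ in that set, the Hessians at the endpoints differ by at most $\Lambda l$ in operator norm after parallel transport. Throughout,
$$q(\kappa)=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.$$
This is the optimal rate of first-order methods on high-dimensional quadratics (Nemirovski and Yudin, 1983).

### 3.2 The Rayleigh quotient

Let $A,M,T$ be real symmetric matrices with $M,T\succ0$, where $T$ is the preconditioner. Suppose the eigenvalues of $Ax=\lambda Mx$ satisfy $\lambda_1<\lambda_2\le\cdots$. Put
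$$\rho(x)=\frac{\langle x,Ax\rangle}{\langle x,Mx\rangle}.$$
Let $\mu_\rho$ and $L_\rho$ be the smallest nonzero and the largest eigenvalue of $T(A-\lambda_1M)$. We measure the conditioning and the initial error by
$$\kappa_\rho=\frac{L_\rho}{\mu_\rho},\qquad \varepsilon_\rho=\frac{(\rho(x_0)-\lambda_1)\,\lambda_{\max}(TM)}{\mu_\rho}.$$
If $M=T=I$, then $\varepsilon_\rho=(\rho(x_0)-\lambda_1)/(\lambda_2-\lambda_1)$. If $A\succ0$, the min-max principle gives
$$\kappa_\rho\le\kappa_*:=\frac{\lambda_{\max}(TA)/\lambda_{\min}(TA)}{1-\lambda_1/\lambda_2}.$$
The rate expected by Knyazev for the eigenvalue error is $q(\kappa_*)^2$ per step.

### 3.3 Basic assumptions

For a general objective we write $g_k=\operatorname{grad}f(x_k)$.

**Assumption 1.** The function $f$ is $C^2$, and:

1. $\mu I\preceq\operatorname{Hess}f(x_0)\preceq LI$ with $\mu>0$;
2. the Hessian is $\Lambda$-Lipschitz on the closed ball of radius $D=4|g_0|/\mu$ around $x_0$;
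3. $\varepsilon_f:=\Lambda|g_0|/\mu^2<1/4$.

The same kind of condition with $1/2$ in place of $1/4$ is the usual hypothesis for Newton's method. Searches and arithmetic are exact. Both algorithms stop if the gradient vanishes.

## 4 The Algorithms

> **Algorithm 1 (Riemannian Fletcher–Reeves).** Set $p_0=-g_0$. For $k\ge0$:
> 1. Let $x_{k+1}$ be the first stationary point of $f$ along $t\mapsto\exp_{x_k}(tp_k)$, $t>0$.
> 2. Set $p_{k+1}=-g_{k+1}+\dfrac{|g_{k+1}|^2}{|g_k|^2}\,\Gamma p_k$, transporting along that geodesic.

> **Algorithm 2 (LOPCG).** Set $x_{-1}=x_0$. For $k\ge0$, let $x_{k+1}$ minimize $\rho$ over
> $$\operatorname{span}\{x_{k-1},\ x_k,\ T(A-\rho(x_k)M)x_k\}.$$

Algorithm 2 is also a Riemannian momentum method. On the unit sphere of the inner product defined by $T^{-1}$, it searches the great two-sphere through $x_k$ that is tangent to the gradient and to the previous direction.

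**Geodesic search.** In Algorithm 1 put $s_k=p_k/|g_k|^2$, and identify tangent spaces by parallel transport along the path of the iterates. Then
$$\langle g_k,s_k\rangle=-1,\qquad \langle g_{k+1},s_k\rangle=0,\qquad s_{k+1}=s_k-\frac{g_{k+1}}{|g_{k+1}|^2}.$$
If $H$ is the mean Hessian along a step, that step consists of two moves on the pair $(g,s)$: a *slide* $g\mapsto g+tHs$, and a *turn* $s\mapsto s-g/|g|^2$.

**The main quantity.** Let $H\succ0$, let $z>0$ lie below or above its spectrum, and put $R=(H-zI)^{-1}$. Define
$$E(\sigma)=z\langle g+\sigma s,R(g+\sigma s)\rangle-\sigma+\sigma^2|s|^2=zm-\theta\sigma+c\sigma^2,\tag{1}$$
where
$$m=\langle g,Rg\rangle,\qquad \theta=1-2z\langle g,Rs\rangle,\qquad c=\langle s,HRs\rangle.$$
Its discriminant is $\Psi=\theta^2-4zmc$, which equals $1$ when $s=0$.

## 5 Convergence Analysis

**A conservation law.** Primes denote quantities after a move.

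**Lemma 1.**

(i) *For a slide $g'=g+tHs$, put $o=1+\langle g,s\rangle+\langle g',s\rangle$. Then*
$$E'(\sigma-zt)=E(\sigma)+zto,\qquad c'=c,\qquad\theta'=\theta-2ztc,\qquad\Psi'=\Psi-4zcto.$$

(ii) *For a turn,*
$$m'=m,\qquad\theta'=\theta+\frac{2zm}{|g|^2},\qquad\Psi'=\Psi+\frac{8zm\langle g,s\rangle}{|g|^2}.$$
*If $\langle g,s\rangle=0$ and $1/\sigma'=1/\sigma+1/|g|^2$, then $E'(\sigma')/\sigma'^2=E(\sigma)/\sigma^2$.*

The proof is in Appendix A. On a quadratic, exact searches conserve $\Psi$ for every $z$, whatever the initial direction.

The induced recursion for $\sigma$ is the Gauss–Radau recursion of linear conjugate gradients (Meurant and Tichý, 2013). As $z\to0$, the identity $\Psi=1$ becomes an identity of Hestenes and Stiefel (1952). The form of $\Psi$ is reminiscent of the spectral invariants of Moser and Veselov (1991). What matters here is that $E$ is monotone in $H/z$, so the matrix may change at every step.

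**Lemma 2.** *Let $H_0,\dots,H_n\succ0$ and $t_0,\dots,t_n>0$. Let $g_0,\dots,g_{n+1}$ be vectors, nonzero except possibly the last, such that*
$$s_k=-\sum_{j\le k}\frac{g_j}{|g_j|^2},\qquad g_{k+1}=g_k+t_kH_ks_k,\qquad\langle g_{k+1},s_k\rangle=0.$$
*Suppose that $z_k,Z_k>0$ satisfy*
$$I\preceq\frac{H_0}{z_0}\preceq\dots\preceq\frac{H_n}{z_n},\qquad I\succeq\frac{H_0}{Z_0}\succeq\dots\succeq\frac{H_n}{Z_n}.$$
*Then:*

(i) $\sum_{k\le n}z_kt_k|s_k|\le2|g_0|$. *This also holds if the last orthogonality condition is weakened to $\langle g_{n+1},s_n\rangle\le0$.*

(ii) $|g_{n+1}|\le\sqrt{\kappa'}\,q(\kappa')^n|g_0|$ *for every $\kappa'\ge\max_kZ_k/z_k$.*

See Appendix B. The rate thus depends on the total variation of the Hessian along the path, and part (i) bounds the length of that path. Combining the two gives our first main result.

> **Theorem 3.** *Under Assumption 1, Algorithm 1 is well defined, its path has length less than $D$, and it converges to a nondegenerate local minimizer. For all $k\ge0$,*
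> $$|g_{k+1}|\le\sqrt{\kappa'}\left(\frac{\sqrt{\kappa'}-1}{\sqrt{\kappa'}+1}\right)^{k}|g_0|,\qquad\kappa'=\frac{L}{\mu\,(1-4\varepsilon_f)}.$$

The proof is in Appendix C. It only compares vectors along the path of the iterates, which is why no curvature term appears. Curvature may of course affect the value of $\Lambda$ for a given objective.

**The eigenvalue problem.** The search in Algorithm 2 does not return the Fletcher–Reeves coefficient. We therefore track $\Psi$ itself and show that its total change is small.

> **Theorem 4.**
>
> (a) *There are absolute constants $c_0,C_0>0$ such that, if $\varepsilon_\rho\le c_0$, Algorithm 2 satisfies*
> $$\rho(x_k)-\lambda_1\le C_0\,e^{-c_0k/\sqrt{\kappa_\rho}}\,(\rho(x_0)-\lambda_1)\qquad\text{for all }k\ge0.$$
>
> (b) *For every $\bar q\in(q(\kappa_\rho),1)$ there are $\bar c,\bar C>0$, depending only on $\bar q$ and $\kappa_\rho$, such that $\varepsilon_\rho\le\bar c$ implies*
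> $$\rho(x_k)-\lambda_1\le\bar C\,\bar q^{\,2k}\,(\rho(x_0)-\lambda_1)\qquad\text{for all }k\ge0.$$

Since $\kappa_\rho\le\kappa_*$, part (b) establishes Knyazev's rate in the local limit. The proof occupies Appendices D and E.

## 6 A Slow Example

The classical estimates for LOPCG hold whenever $\rho(x_0)<\lambda_2$. One might hope for an accelerated rate on that whole region, at least asymptotically. This is false.

> **Theorem 5.** *For every sufficiently large $\kappa$ there are positive definite $4\times4$ matrices $A,M$ such that, for $T=I$, we have $\kappa_\rho=\kappa$ and $\kappa_*=O(\kappa)$, and the following holds. There is a nonempty open set of initial vectors, all satisfying $\rho(x_0)-\lambda_1\le(\lambda_2-\lambda_1)/100$, from which Algorithm 2 satisfies*
> $$\rho(x_k)-\lambda_1\ge C_1(1-21/\kappa)^k\qquad\text{for all }k\ge0,$$
> *with $C_1=C_1(x_0)>0$.*

A change of variables turns this into an example with $M=I$ and a nontrivial preconditioner. The first step lands very close to the eigenvector, but arrives from a bad direction. The conservation law then preserves the damage, as in the quadratic example of Crowder and Wolfe (1972). Details are in Appendix F.

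A *restart* discards the previous direction and resets the conserved quantity. Very few restarts are needed.

**Corollary 6.** *Restart the algorithms at iterations $1,2,4,8,\dots$.*

(i) *If $f$ is $C^3$ and Algorithm 1 converges to a nondegenerate local minimizer whose Hessian has condition number $\kappa$, then $\limsup_k|g_k|^{1/k}\le q(\kappa)$.*

(ii) *If $\rho(x_0)<\lambda_2$, then Algorithm 2 satisfies $\limsup_k(\rho(x_k)-\lambda_1)^{1/k}\le q(\kappa_\rho)^2$.*

*Proof.* In (ii), $\rho(x_k)$ decreases. A limit point of the normalized iterates with nonzero residual would force a fixed decrease infinitely often, so $\rho(x_k)\to\lambda_1$.

In both cases, fix a rate above the claimed one. Theorem 3 or Theorem 4(b) gives this rate from every sufficiently late restart, at the cost of a constant factor. There are $O(\log k)$ restarts before iteration $k$. ∎

## 7 Discussion

**Comparison with Nesterov-type methods.** Our bounds are local and require a nondegenerate minimizer, so they do not replace global bounds for geodesically convex functions. Within their range, they give acceleration without knowledge of any problem constant and without an assumption on where the iterates go.

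**Further questions.** We have not treated inexact searches, approximate vector transport, the Polak–Ribière coefficient, or LOBPCG with blocks of more than one vector. We also do not know whether the slow behavior of Theorem 5 can occur when $M=T=I$.

# Appendix: Proofs and Supplementaries

## A Proof of Lemma 1

The formulas for $m'$, $c'$ and $\theta'$ follow from the definitions.

(i) Replacing $(g,\sigma)$ by $(g',\sigma-zt)$ adds $t(H-zI)s$ to $g+\sigma s$. Expanding (1), the terms containing $|s|^2$ cancel and
$$E'(\sigma-zt)-E(\sigma)=zt\big(1+2\langle g,s\rangle+t\langle s,Hs\rangle\big)=zto.$$
Shifting the variable leaves the discriminant unchanged. Adding the constant $zto$ changes it by $-4c\cdot zto$.

(ii) With $y=1/\sigma$,
$$E(\sigma)/\sigma^2=z\langle yg+s,R(yg+s)\rangle-y+|s|^2=zmy^2-\theta y+c.$$
Replace $(y,s)$ by $(y+1/|g|^2,\ s-g/|g|^2)$. The vector $yg+s$ is unchanged, and $-y+|s|^2$ changes by $-2\langle g,s\rangle/|g|^2$. Both remaining claims follow. ∎

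## B Proof of Lemma 2

We first record a scalar inequality. Suppose $U,V,G,G',\sigma,\tau>0$ satisfy
$$\frac1\sigma=\frac1U+\frac1G,\qquad\frac1{G'}=\frac1V+\frac1\tau.$$
For $q\in[0,1]$, Cauchy–Schwarz gives $\sigma\le q^2U+(1-q)^2G$ and $(1+q)^2G'\le q^2V+\tau$. Hence, for $\xi>0$,
$$\sigma-\xi\tau\le q^2(U+\xi V)+(1-q)^2G-\xi(1+q)^2G'.\tag{2}$$

By scaling all $z_k$ slightly down and all $Z_k$ slightly up, and then passing to the limit, we may assume $z_0I\prec H_0\prec Z_0I$. Since $\langle g_k,s_k\rangle=-1$, every slide has $o=0$. A weakened last slide has $o\le0$.

**The lower sequence.** Define
$$\sigma_0=|g_0|^2,\qquad\sigma_k^-=\sigma_k-z_kt_k,\qquad\frac1{\sigma_{k+1}}=\frac1{\sigma_k^-}+\frac1{|g_{k+1}|^2}.$$
Form $E$ with $(H_k,z_k)$. We claim that $E\le0$ at $(g_k,s_k,\sigma_k)$ and at $(g_{k+1},s_k,\sigma_k^-)$.

Initially $g_0+\sigma_0s_0=0$ and $\sigma_0|s_0|^2=1$, so $E=0$. Slides and turns preserve $E\le0$ by Lemma 1. So does passing from $k$ to $k+1$, because $zR=(H/z-I)^{-1}$ does not increase.

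As $R\succ0$, the inequality $E(\sigma)\le0$ implies $\sigma\ge\sigma^2|s|^2$, and $\sigma=0$ is possible only if $g=0$. The recursion is therefore well defined, with $\sigma_k|s_k|^2\le1$ and $\sigma_k^-\ge0$. Thus
$$z_kt_k|s_k|\le\frac{\sigma_k-\sigma_k^-}{\sqrt{\sigma_k}}\le2\Big(\sqrt{\sigma_k}-\sqrt{\sigma_k^-}\Big).$$
Since $\sigma_{k+1}\le\sigma_k^-$, summing proves (i).

**The upper sequence.** Define $\tau_k,\tau_k^-$ by the same recursion with $Z_k$ in place of $z_k$, and form $E$ with $(H_k,Z_k)$. Now $(H/Z-I)^{-1}$ does not decrease with $k$, so the same induction gives $E\ge0$.

We check that the recursion is well defined. We have $(H/Z-I)^{-1}\prec-I$ and $g_{k+1}\perp s_k$. If $g_{k+1}\ne0$, it follows that
$$0\le E(\tau_k^-)<-|g_{k+1}|^2-\tau_k^-.$$
Hence $V_k:=-\tau_k^->|g_{k+1}|^2$, and $\tau_{k+1}>0$.

**Combining the two.** We may assume $g_{n+1}\ne0$. Put $\xi=1/\kappa'$ and $q=q(\kappa')$, so that $(1-q)^2=\xi(1+q)^2$. Let $a_k=\sigma_k^-+\xi V_k$. Since $z_k\ge\xi Z_k$,
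$$a_k\le\sigma_k-\xi\tau_k.$$
For $k=0$ the right side is at most $|g_0|^2$. For $k\ge1$ it is at most $q^2a_{k-1}$, by (2) with $G=G'=|g_k|^2$. Therefore
$$|g_{n+1}|^2\le V_n\le\kappa'a_n\le\kappa'q^{2n}|g_0|^2.\qquad∎$$

## C Proof of Theorem 3

Suppose $x_0,\dots,x_n$ have been constructed along a path of length less than $D$, and $g_n\ne0$. Follow $t\mapsto\exp_{x_n}(ts_n)$ up to any time $t_n>0$ such that the derivative of $f$ has not vanished earlier and the total length is at most $D$. Let $g_{n+1}$ be the gradient there. Then $\langle g_{n+1},s_n\rangle\le0$.

Transport everything along the path to $T_{x_0}\mathcal M$. The Hessian becomes a $\Lambda$-Lipschitz function $H(l)$ of arc length. Step $k$ occupies an interval $[l_k,l_{k+1}]$ of length $t_k|s_k|$. Let $\bar l_k$ be its midpoint and $H_k$ the mean of $H(l)$ over it. Then
$$g_{k+1}=g_k+t_kH_ks_k,\qquad\|H_k-H(0)\|\le\Lambda\bar l_k,\qquad\|H_{k+1}-H_k\|\le\Lambda(\bar l_{k+1}-\bar l_k).$$

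Set $z_k=\mu-\Lambda\bar l_k$, which is positive because $\Lambda D<\mu$. Set $Z_k=L\mu/z_k$. We have $H_k\succeq z_kI$ and $H_0\preceq(L+\mu-z_0)I\preceq Z_0I$. Moreover $\|H_{k+1}-H_k\|\le z_k-z_{k+1}$, so
$$\frac{z_{k+1}}{z_k}H_k\preceq H_{k+1}\preceq\Big(2-\frac{z_{k+1}}{z_k}\Big)H_k\preceq\frac{z_k}{z_{k+1}}H_k.$$

Lemma 2(i) applies. With $l=l_{n+1}$, it gives
$$\mu l-\tfrac12\Lambda l^2=\sum_{k\le n}z_k(l_{k+1}-l_k)\le2|g_0|.$$
Consequently
$$\mu-\Lambda l\ge\mu\sqrt{1-4\varepsilon_f},\qquad l\le\frac{D}{1+\sqrt{1-4\varepsilon_f}}<D.$$
This holds for every admissible $t_n$. The search must therefore reach a stationary point within this length, which completes the induction.

Now $Z_k/z_k=L\mu/z_k^2\le\kappa'$, and Lemma 2(ii) gives the rate. The path has finite length, so it converges. At its limit the gradient vanishes and the Hessian is at least $\mu\sqrt{1-4\varepsilon_f}\,I$. ∎

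## D LOPCG as a perturbation of conjugate gradients

**Normalization.** A change of variables makes $T=I$. Scaling $A$ and $M$ then makes $\lambda_{\max}(M)=\mu_\rho=1$. Write $\kappa=\kappa_\rho$ and $H=A-\lambda_1M$, and let the unit vector $u$ span $\ker H$. On $u^\perp$ the spectrum of $H$ lies in $[1,\kappa]$.

Put $\delta_k=\rho(x_k)-\lambda_1$ and $\eta_k=\sqrt{\delta_k}$. These are nonincreasing, and $\delta_0=\varepsilon_\rho$ is assumed small. Nonzero vectors orthogonal to $u$ have $\rho-\lambda_1\ge1$, so we can scale the iterates as $x_k=u+e_k$ with $e_k\perp u$. Define
$$g_k=He_k,\qquad F_k=\langle e_k,He_k\rangle,\qquad A_k=H-\delta_kM,$$
$$r_k=A_kx_k,\qquad\tilde r_k=r_k-\langle u,r_k\rangle x_k\in u^\perp.$$

Let $\|x\|_M^2=\langle x,Mx\rangle$, $\nu=\|u\|_M\le1$ and $N_k=\langle x_k,Mx_{k+1}\rangle$. We have
$$\|e_k\|_M\le|e_k|\le\sqrt{F_k}=\eta_k\|x_k\|_M,\qquad|Mx_k|\le\|x_k\|_M,\qquad F_k\le|g_k|^2.$$
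It follows that
$$\|x_k\|_M=\nu(1+O(\eta_k)),\qquad N_k=\nu^2(1+O(\eta_k)),\qquad F_k=\nu^2\delta_k(1+O(\eta_k)),\tag{3}$$
$$|r_k-g_k|\le\eta_k\sqrt{F_k}\le\eta_k|g_k|,\qquad|\tilde r_k-g_k|=O(\eta_k\sqrt{F_k}).\tag{4}$$
If $r_k=0$, then (4) gives $x_k=u$. We only consider steps before this happens.

**The exact recurrence.** The residual $r_{k+1}$ is orthogonal to the whole $k$-th search space. Put $t_k=(\delta_k-\delta_{k+1})N_k>0$. Then
$$\langle r_k,x_{k+1}\rangle=\langle x_k,r_{k+1}\rangle-(\delta_k-\delta_{k+1})N_k=-t_k.$$
Define $s_k=(x_{k+1}-x_k)/t_k\in u^\perp$ and $s_{-1}=0$, so that $\langle r_k,s_k\rangle=-1$. The search space meets $u^\perp$ in $\operatorname{span}\{s_{k-1},\tilde r_k\}$. Since $\langle r_k,s_{k-1}\rangle=0$ and $\langle r_k,\tilde r_k\rangle=|r_k|^2$, there is a scalar $\gamma_k$ with
$$s_k=\gamma_ks_{k-1}-\tilde r_k/|r_k|^2,\qquad g_{k+1}=g_k+t_kHs_k.$$

To find $\gamma_k$ for $k\ge1$, use the identities
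$$r_{k+1}-r_k=t_k\Big(A_ks_k+\frac{Mx_{k+1}}{N_k}\Big),\qquad r_k-r_{k-1}=t_{k-1}\Big(A_ks_{k-1}+\frac{Mx_{k-1}}{N_{k-1}}\Big).$$
The inner product of the first left side with $s_{k-1}$ is zero. Because $r_k\perp r_{k-1}$, the inner product of the second with $s_k$ is $\gamma_k-1+t_{k-1}\langle u,r_k\rangle/|r_k|^2$. Eliminating $\langle s_k,A_ks_{k-1}\rangle$ gives
$$\gamma_k-1=t_{k-1}\left(\frac{\langle Mx_{k-1},s_k\rangle}{N_{k-1}}-\frac{\langle Mx_{k+1},s_{k-1}\rangle}{N_k}-\frac{\langle u,r_k\rangle}{|r_k|^2}\right).\tag{5}$$

**Error estimates.** Put
$$\alpha_k=F_k/|g_k|^2,\qquad\beta_k=t_k/F_k,\qquad\ell_k=\beta_{k-1}+\alpha_k.$$
All three are $O(1)$ by (3). We use the conventions $\beta_{-1}=0$ and $\eta_{-1}=\eta_0$.

**Lemma 7.** *Let $k\ge1$. Suppose $F_{k-1}|s_{k-1}|^2\le K$, and let $\eta=\eta_{k-1}$ be small enough in terms of $K$. With constants depending only on $K$:*

(a) $\langle g_{k-1},s_{k-1}\rangle=-1+O(\eta)$ *and* $\langle g_k,s_{k-1}\rangle=O(\eta)$.

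(b) $s_k=s_{k-1}-g_k/|g_k|^2+\Delta_k$, *where* $\sqrt{F_k}\,|\Delta_k|=O(\eta\ell_k)$. *Moreover* $F_k|s_k|^2=O(1)$.

(c) $|g_{k-1}|^2\le2\kappa t_{k-1}$.

*Part (b) also holds for $k=0$.*

*Proof.* By (3), $F_k=O(F_{k-1})$. Part (a) now follows from (4) and the corresponding exact identities for the residuals.

For (b), estimate (4) gives
$$\sqrt{F_k}\,\Big|\frac{\tilde r_k}{|r_k|^2}-\frac{g_k}{|g_k|^2}\Big|=O(\eta\alpha_k).$$
This settles $k=0$. For $k\ge1$, put $\omega=t_{k-1}|s_{k-1}|/\nu$. By (3), $\omega=O(\eta\beta_{k-1})$. Since $1/|r_k|\le|s_k|$ and $\nu\le1$, equation (5) yields
$$|(\gamma_k-1)s_{k-1}|=O\big(\omega(|s_k|+|s_{k-1}|)\big).$$
As $\omega$ is small, the recurrence implies
$$|s_k|=O(|s_{k-1}|+1/|g_k|)=O(F_k^{-1/2}).$$
Thus $\sqrt{F_k}\,|(\gamma_k-1)s_{k-1}|=O(\omega)$, proving (b).

For (c), the relation $r_k\perp r_{k-1}$ and (4) give $|\langle g_k,g_{k-1}\rangle|=O(\eta)|g_k||g_{k-1}|$. Therefore, using (a),
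$$(1-O(\eta))|g_{k-1}|^2\le|g_k-g_{k-1}|^2\le\kappa t_{k-1}\langle g_k-g_{k-1},s_{k-1}\rangle=\kappa t_{k-1}(1+O(\eta)).\qquad∎$$

Lemma 7 only needs the iterates from $x_{k-1}$ onward to be close to $u$.

## E Proof of Theorem 4

**Tracking a root.** Fix $z\in(0,1)\cup(\kappa,\infty)$, and form (1) on $u^\perp$. The matrix $W=HR$ is definite, and
$$m=\langle e,HWe\rangle,\qquad\theta=1-2z\langle e,Ws\rangle,\qquad c=\langle s,Ws\rangle.$$
So $|m|\asymp F$, $|c|\asymp|s|^2$ and $|\theta-1|=O(\sqrt F|s|)$. Here and below, constants may depend on $K,z,\kappa$. For $z=1/2$ they depend only on $K$, since then $I\preceq W\preceq2I$.

When $\Psi>0$, consider the following nonzero root of $E$:
$$\sigma=\frac{2zm}{\theta+\sqrt\Psi}=\frac{\theta-\sqrt\Psi}{2c}.\tag{6}$$
The second expression is used only for $s\ne0$. The first denominator is nonzero, because $\theta^2-\Psi=4zmc>0$ if $s\ne0$, and $\theta=\Psi=1$ if $s=0$. Write $\sigma_k$ for this root at $(g_k,s_k)$, and $\sigma_{k-1}^-$ for the root at $(g_k,s_{k-1})$.

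Assume the hypotheses of Lemma 7, and let $\eta=\eta_{k-1}$. By Lemma 1:

- The slide changes $\Psi$ by $O(\eta|c|t_{k-1})=O(\eta\beta_{k-1})$.
- The exact turn changes $\Psi$ by $O(\eta\alpha_k)$.
- Adding $\Delta_k$ changes both $\theta$ and $\Psi$ by $O(\sqrt{F_k}|\Delta_k|)=O(\eta\ell_k)$.

Thus the total change in $\Psi$ during the step is
$$O(\eta_{k-1}\ell_k).\tag{7}$$
While $\Psi\in[1/4,2]$, use the second expression in (6) for the slide and the first for the turn. This gives
$$\sigma_{k-1}^-=\sigma_{k-1}-(z+O(\eta))\,t_{k-1},\qquad\frac1{\sigma_k}=\frac1{\sigma_{k-1}^-}+\frac1{|g_k|^2}+O\Big(\frac{\eta\ell_k}{F_k}\Big).\tag{8}$$
Estimate (7) and the second formula in (8) also hold for $k=0$, starting from $\Psi=1$.

**Part (a).** Take $z=1/2$ and put $b=\langle e,Ws\rangle$. Then $b^2\le mc$, $\theta=1-b$ and $\Psi=\theta^2-2mc$.

If $\Psi>0$, then $|1-b|>\sqrt{2mc}\ge\sqrt2|b|$. This forces $\theta>0$ and $\sqrt{2mc}<1+\sqrt{mc}$. Hence, whenever $\Psi\in[1/4,2]$,
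$$F|s|^2\le mc<6,\qquad\tfrac12\le\theta\le4,\qquad\sigma\asymp F,\tag{9}$$
with absolute constants.

We prove by induction that $\Psi\in[1/2,3/2]$ at every $(g_k,s_k)$. This holds for $k=0$ by (7). Suppose it holds before index $k$. Then Lemma 7 applies with $K=6$ through step $k$, and $\Psi$ stays in $[1/4,2]$ during these steps.

By (8) and (9), for an absolute $c_1>0$ and $1\le j\le k$,
$$\log\frac{\sigma_{j-1}}{\sigma_{j-1}^-}\ge2c_1\beta_{j-1},\qquad\log\frac{\sigma_{j-1}^-}{\sigma_j}\ge2c_1\alpha_j-O(\eta_0\ell_j).$$
For small $\eta_0$, the sum of these is at least $c_1\ell_j$. Using (3) and (9), we obtain
$$\delta_j=O(\delta_0)\exp\Big(-c_1\sum_{i=1}^j\ell_i\Big).\tag{10}$$
Since the $\ell_i$ are bounded, comparison with an integral gives
$$\sum_{j=0}^k\eta_{j-1}\ell_j=O(\eta_0),\tag{11}$$
uniformly in $k$. By (7), $\Psi=1+O(\eta_0)$, which closes the induction for small $\eta_0$.

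Finally, Lemma 7(c) gives $\alpha_j\beta_j\ge1/(2\kappa)$. Hence $\alpha_j+\beta_j\ge\sqrt{2/\kappa}$, and (10) proves (a).

**Part (b).** Choose $\xi$, $z\in(0,1)$ and $Z>\kappa$ with
$$\Big(\frac{1-\bar q}{1+\bar q}\Big)^2<\xi<\frac zZ.$$
Constants may now depend on these choices. By part (a), the bounds $F|s|^2\le6$ and (11) hold throughout. So (7) gives $\Psi=1+O(\eta_0)$ for both $z$ and $Z$. Denote the roots (6) by $\sigma$ for $z$ and by $\tau$ for $Z$.

Since $E(\sigma)=0$ and $R\succ0$, we have $\sigma>0$. For $Z$, use $ZR\preceq-(1+1/Z)I$ and Lemma 7(a). At $(g_k,s_{k-1})$ they give
$$0=E(\tau_{k-1}^-)\le-(1+1/Z)|g_k|^2-(1+O(\eta_0))\,\tau_{k-1}^-.$$
Thus $V_{k-1}:=-\tau_{k-1}^-\ge(1+1/Z)(1-O(\eta_0))|g_k|^2$.

Because $F_k\asymp|g_k|^2$, equation (8) can be written as
$$\frac1{\sigma_k}=\frac1{\sigma_{k-1}^-}+\frac1{G_k},\qquad\frac1{\tau_k}=\frac1{G_k'}-\frac1{V_{k-1}},$$
where $G_k$ and $G_k'$ both equal $(1+O(\eta_0))|g_k|^2$. In particular $\tau_k>0$ for small $\eta_0$.

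Put $a_k=\sigma_k^-+\xi V_k$. For small $\eta_0$, the first formula in (8) and $\xi<z/Z$ give $a_k\le\sigma_k-\xi\tau_k$. Then (2) and the strict lower bound on $\xi$ give
$$a_k\le\bar q^{\,2}a_{k-1}.$$
We have $a_{-1}=O(F_0)$ by (6), and $F_k\le|g_k|^2=O(a_{k-1})$. Together with (3), this proves (b). ∎

## F Proof of Theorem 5

**The matrices.** Write $\mathbb R^4=\mathbb Ru\oplus\mathbb R^3$. Let $Hu=0$ and $H=\operatorname{diag}(1,1,\kappa)$ on $\mathbb R^3$. In $\mathbb R^3$ set
$$w=(1,\sqrt{\kappa-3},-1),\qquad\bar e=(1,0,1/\kappa),\qquad\bar g=H\bar e=(1,0,1).$$
Then
$$|w|^2=\kappa-1,\qquad\langle w,Hw\rangle=2(\kappa-1),\qquad\langle\bar g,w\rangle=0,\qquad\langle\bar g,Hw\rangle=1-\kappa.$$

Let $x_0=u+w/|w|$, so that $|x_0|^2=\langle x_0,Hx_0\rangle=2$. For small $h>0$, let $p$ be twice the orthogonal projection of $u+h\bar e$ onto $x_0^\perp$. Define
$$v=Hx_0+\sqrt\kappa\,p,\qquad M=\tfrac12vv^{\mathsf T}+\tfrac1{800}\big(I-\tfrac12x_0x_0^{\mathsf T}\big),\qquad A=H+M.$$
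Since $\langle v,x_0\rangle=2$, we have $M\succ0$ and $Mx_0=v$. Therefore $\lambda_1=1$, $\kappa_\rho=\kappa$ and $\rho(x_0)=2$. The initial residual is $-\sqrt\kappa\,p$, so the first search space is $\operatorname{span}\{x_0,u+h\bar e\}$.

At $h=0$ we have $\langle v,u\rangle=\sqrt\kappa$ and $|v|^2=3\kappa+2-4\sqrt\kappa$. For small $h$, it follows that $\langle v,u\rangle^2\ge|v|^2/4$. Every $y\perp v$ then satisfies $\langle y,Hy\rangle\ge|y|^2/4$ and $\langle y,My\rangle\le|y|^2/800$. By the min-max principle, $\lambda_2-\lambda_1\ge200$.

Also $\|A\|=O(\kappa)$. The inequality $\langle y,Ay\rangle\ge\langle y,Hy\rangle+\langle v,y\rangle^2/2$ and the same angle bound give $\lambda_{\min}(A)=\Omega(1)$. Hence $\kappa_*=O(\kappa)$.

**The first two steps.** Let $h\to0$ with $\kappa$ fixed. The matrix $M$ tends to a positive definite limit. Since $\rho(x_1)-1=O(h^2)$, both $e_1$ and $e_2$ are $O(h)$.

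In the coordinates $x=u+hy$, the function $(\rho-1)/h^2$ converges locally uniformly to a positive multiple of $\langle y,Hy\rangle$. The first search line tends to $\bar e+\mathbb Rw$, on which the minimizer is $\bar e$. So $e_1/h\to\bar e$.

The second search plane tends to $\bar e+\operatorname{span}\{w,\bar g\}$. Its minimizer lies in the direction
$$\bar s=-w/4-\bar g/2,$$
because $\langle\bar s,Hw\rangle=0$ and $\langle\bar g,\bar s\rangle=-1$. So $hs_1\to\bar s$.

Consider
$$J_k=F_k|s_k|^2+\langle e_k,s_k\rangle,$$
which is the limit of $(1-\Psi)/(4z)$ as $z\to0$. As $h\to0$,
$$J_1\to\Big(1+\frac1\kappa\Big)\frac{\kappa+7}{16}-\frac34-\frac1{4\kappa}\ \in\ \Big(\frac\kappa{16}-1,\ \kappa\Big).$$

Fix $h$ so small that $J_1$ lies in this interval and $\eta_1$ is as small, in terms of $\kappa$, as required below. Here we rescale $M$ as in Appendix D, which does not change the iterates. The first two iterates depend continuously on $x_0$. These conditions, and the bound on $\rho(x_0)$ in the theorem, therefore hold on an open set of initial vectors.

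**All later steps.** Put $y_k=\sqrt{F_k}\,|s_k|$. Since $|e_k|\le\sqrt{F_k}$, we have $|J_k-y_k^2|\le y_k$. For large $\kappa$, the inequality $|J_k-J_1|\le1$ thus implies
$$\kappa/20\le y_k^2\le2\kappa.\tag{12}$$

Suppose (12) holds at indices $1,\dots,k-1$, and apply Lemma 7 with $K=2\kappa$. A slide changes $J$ by $to|s|^2$, and an exact turn changes it by $-2F\langle g,s\rangle/|g|^2$. Including the effect of $\Delta_j$, we get
$$|J_j-J_{j-1}|=O_\kappa(\eta_{j-1}),\qquad2\le j\le k.$$
Lemma 7(c) and (3) also give $\delta_j\le(1-1/(3\kappa))\,\delta_{j-1}$. Hence $|J_k-J_1|=O_\kappa(\eta_1)\le1$. By induction, (12) holds for all $k\ge1$.

Finally, Lemma 7(a) gives
$$t_k\langle s_k,Hs_k\rangle=1+O_\kappa(\eta_1),\qquad F_{k+1}=F_k-t_k(1+O_\kappa(\eta_1)).$$
By (12), $\langle s_k,Hs_k\rangle\ge|s_k|^2\ge\kappa/(20F_k)$. Therefore
$$F_{k+1}\ge(1-21/\kappa)F_k.$$
In particular, the algorithm never terminates. The claimed lower bound follows from (3). ∎
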